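# Provable Advantage for the Mixed Quantum-Classical Method for Fraud Detection with a Universal ZZ Feature Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grossi et al. combined a Quantum Support Vector Machine (QSVM), a quantum feature selection step and a classical model, and measured a small gain in accuracy on card payments. Their kernel, the fully entangled ZZ feature map of depth two, has since been shown to be classically simulable. We prove that repeating the same layer polynomially many times makes this map universal. After an affine rescaling of the record and the addition of constant features, with all angles in $(0,2\pi)$, it reproduces the kernel of any polynomial-size quantum feature map. Estimating the ZZ kernel is therefore PromiseBQP-complete, and one step of quantum feature selection is PromiseBQP-hard. On an explicit synthetic task, the mixed method labels every test record correctly with high probability, while efficient classical learners remain at chance level if discrete logarithms are hard. At depth two, we reduce the classical cost of estimating the kernel on $p$ continuous features from $O(p^3/\epsilon^3)$ to $\tilde O(p^2/\epsilon^2)$. All results are theoretical.

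## I. Introduction

Payment processors already screen transactions with strong classical models. A quantum classifier is worth adding only if it can detect something that no efficient classical model can.

Grossi et al. [1] studied this question on real card data. They trained a QSVM with the ZZ feature map of Havlíček et al. [2], selected features by the accuracy of the QSVM itself, and let a metaclassifier settle disagreements with XGBoost. With seven quantum features, full entanglement and depth two, the mixed method reached 81.0% accuracy, against 80.0% for tuned XGBoost. They concluded that the quantum classifier finds patterns that are difficult for classical algorithms. Their evidence is empirical, as is that of later benchmarks [3], [4].

Egginger et al. [5] recently showed that this depth-two kernel can be computed classically in polynomial time. The reason is that its couplings form a rank-one matrix, a property that holds at every depth. The cost of their basic expansion grows exponentially with depth, which raises the question of whether a better algorithm could remove the advantage at all depths.

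Provable advantages are known for other, purpose-built maps. Liu, Arunachalam and Temme [6] place Shor's algorithm inside the feature map. Jäger and Krems [7] use a Forrelation circuit with three-qubit gates and different data in each layer. The ZZ map has none of this freedom: it has one number per qubit, and all its layers are identical. To our knowledge, no hardness result or learning advantage was known for it.

In this work we show that the unmodified ZZ layer, repeated polynomially many times, is as powerful as any quantum feature map. This gives a rigorous version of the conclusion of [1] for its own family of circuits.

### A. Methodology

For $x\in[0,2\pi]^p$, put $a_j=\pi-x_j$ and $S=\sum_j a_jZ_j$. Write $\doteq$ for equality up to a global phase. The fully entangled ZZ layer is

$$D(x)=\exp\Big(-i\sum_jx_jZ_j-i\sum_{j<k}a_ja_kZ_jZ_k\Big)\doteq e^{-i(S^2/2-S)}. \tag{1}$$

The feature state and kernel of depth $d$ are

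$$|\psi_d(x)\rangle=(D(x)H^{\otimes p})^d|0^p\rangle,\qquad k_d(x,x')=|\langle\psi_d(x)|\psi_d(x')\rangle|^2 .$$

The opposite sign convention in (1) conjugates the states and gives the same kernel. We will use the fact that moving two unit vectors by at most $\delta$ each changes their squared overlap by at most $4\delta$.

We analyze three methods:

1. Classical evaluation of $k_d$ (Section III).
2. The QSVM and its feature selection step (Section IV).
3. The mixed quantum-classical ensemble (Section V).

Gates are assumed noiseless, and shot noise is included.

### B. Payment Fraud Prevention KPIs

*Accuracy* is the fraction of records labeled correctly. *Hit rate* is the share of fraud that is flagged. *False alarm ratio* is the number of false alerts per true alert. We also track computational cost. PromiseBQP is the class of promise problems solvable with bounded error in quantum polynomial time, and $\tilde O$ hides factors polynomial in $\log(p/\epsilon)$.

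## II. Input Data Set

### A. Transaction Data

A record is a vector $z\in\{0,\dots,q-1\}^n$. This covers binary and categorical attributes, as well as numerical attributes written in digits.

A *reference circuit* $U(z)$ acts on $n$ qubits and has $g$ gates. Each gate is either a CZ or a one-qubit gate on some qubit $j$, chosen from a table indexed by $z_j$. Work qubits correspond to attributes fixed at zero. The kernel of the circuit is

$$\kappa(z,z')=|\langle0^n|U(z)^\dagger U(z')|0^n\rangle|^2 .$$

Every efficient quantum feature map on finite-precision records has this form: load the bits of $z$, run the map controlled on them, and unload them. The maps of [6] and [7] are examples.

### B. Engineered Features

Our only preprocessing is

$$x(z)=x^0-\eta\,(z_1,\dots,z_n,0,\dots,0)\in(0,2\pi)^p, \tag{2}$$

where $x^0$ and $\eta$ do not depend on the record. The attributes are shifted and rescaled, and $p-n$ constant columns are appended. No hard computation on the record can be hidden in this step.

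## III. Classical Fraud Detection Model

We first bound what a classical computer can do with the ZZ kernel. For bounded continuous features at depth two, the algorithms of [5] cost $O(p^3/\epsilon^3)$ with randomness and $O(p^{13}/\epsilon^4)$ without. Both round the features to a grid.

We keep their Fourier expansion, a form of the Hubbard-Stratonovich transformation [8], and their bit-by-bit sampling, and we use the overlap estimator of Van den Nest [9]. The new ingredient is a smooth window that makes rounding unnecessary. In this section, arithmetic operations and evaluations of elementary functions and the error function have unit cost.

### A. Data Preparation Without Rounding

**Lemma 1.** For $s_0\ge0$ and $0<\delta<1/2$, one can compute $f(s)=\sum_{|l|\le\mathcal N}f_le^{il\omega s}$ with $\mathcal N=O(s_0^2+\log(1/\delta))$ such that $|f|\le1+\delta$ on $\mathbb R$ and $|f(s)-e^{-is^2/2}|\le\delta$ for $|s|\le s_0$.

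*Proof.* Let $s_1=s_0+\rho$ with $\rho\ge1$, and let $\omega=\pi/s_1$. Let $w$ be the indicator of $[-s_1,s_1]$ convolved with the standard Gaussian density. Its translates by multiples of $2s_1$ sum to one. Hence the $2s_1$-periodization $f_\infty$ of $w(s)e^{-is^2/2}$ satisfies $|f_\infty|\le1$, and for $|s|\le s_0$,

$$|f_\infty(s)-e^{-is^2/2}|\le2(1-w(s))\le4e^{-\rho^2/2}.$$

A Gaussian integral gives its Fourier coefficient at frequency $\xi=l\omega$:

$$f_l=\frac{1}{2s_1\sqrt{1+i}}\int_{-s_1}^{s_1}\exp\Big(-\frac{iv^2}2-i\xi v-\frac{(v+\xi)^2}{2(1+i)}\Big)dv .$$

This can be evaluated with two error functions. The integrand has modulus $e^{-(v+\xi)^2/4}$, so $|f_l|\le s_1^{-1}e^{-(|\xi|-s_1)^2/4}$ when $|\xi|\ge s_1$. The coefficients with $|\xi|>s_1+\rho$ therefore have total modulus $O(e^{-\rho^2/4})$. Discard them and take $\rho=O(\sqrt{\log(1/\delta)})$. ∎

### B. Classical Kernel Evaluation

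**Theorem 1.** For all $x,x'\in[0,2\pi]^p$, a classical algorithm can compute, to additive error $\epsilon$:

1. $k_2(x,x')$ with probability at least $2/3$, in $\tilde O(p^2/\epsilon^2)$ operations.
2. $k_d(x,x')$ deterministically, in $(p+\log(d/\epsilon))^{O(d)}$ operations, and in $\tilde O(p^7)$ operations when $d=2$.

*Proof.* For the first claim, take $\delta$ to be a small constant times $\epsilon$. By Hoeffding's inequality, there is $s_0=O(\sqrt{p\log(1/\delta)})$ such that $|S|>s_0$ has probability at most $\delta^2$ in $|+\rangle^{\otimes p}$. Replace $e^{-iS^2/2}$ by $f(S)$ in the first layer. The state before the second diagonal layer moves by at most $4\delta$ and becomes

$$|\tilde\psi_x\rangle=\sum_{|l|\le\mathcal N}f_l\bigotimes_je^{i(1+l\omega)a_jX}|0\rangle,\qquad\mathcal N=O(p\log(1/\delta)).$$

Each amplitude costs $O(p\mathcal N)$ operations. For a prefix $b_1\dots b_j$, let $v_l$ be $f_l$ times the amplitude of that prefix in the first $j$ tensor factors. The total squared amplitude of strings with this prefix is

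$$\sum_{l,l'}\bar v_{l'}v_l\prod_{i>j}\cos((l-l')\omega a_i).$$

This is a Toeplitz form. After the products are tabulated, a fast Fourier transform evaluates it in $O(\mathcal N\log\mathcal N)$ operations. We can thus compute $\|\tilde\psi_x\|$ and sample $b$ with probability $|\tilde\psi_x(b)|^2/\|\tilde\psi_x\|^2$ in $\tilde O(p^2)$ operations. The variable

$$\|\tilde\psi_x\|^2\,\langle b|D(x)^\dagger D(x')|b\rangle\,\tilde\psi_{x'}(b)/\tilde\psi_x(b)$$

has mean $\langle\tilde\psi_x|D(x)^\dagger D(x')|\tilde\psi_{x'}\rangle$, which is within $O(\delta)$ of the true overlap. Its second moment is at most $\|\tilde\psi_x\|^2\|\tilde\psi_{x'}\|^2=O(1)$. By Chebyshev's inequality, $O(\epsilon^{-2})$ samples suffice.

For the second claim, use $s_0=\pi p\ge\|S\|$ and $\delta=\Theta(\epsilon/d)$. Each layer is then within $\delta$, in operator norm, of a sum of $O(p^2+\log(d/\epsilon))$ product operators. Expand all $2d$ layers and evaluate each term in $O(pd)$ operations. When $d=2$, use the shorter expansion for the first layer of each state, which leaves $\tilde O(p^6)$ terms. ∎

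## IV. Quantum Machine Learning for Fraud Detection

Our main result shows that this simulability does not survive at polynomial depth, unless all quantum computation is classically simulable.

**Theorem 2 (universality of the ZZ map).** Given a reference circuit and $0<\epsilon<1$, a classical algorithm running in time $\mathrm{poly}(n,q,g,1/\epsilon)$ outputs a depth $d$ and an encoding (2) such that

$$|k_d(x(z),x(z'))-\kappa(z,z')|\le\epsilon\qquad\text{for all records }z,z'.$$

Both $p$ and $d$ are polynomial in $n,q,g,1/\epsilon$. For any fixed $\gamma>0$, one may also require $d\le p^\gamma$.

### A. Quantum Feature Map Programming Algorithm

The difficulty is that all layers are equal and every qubit is coupled to every other. We choose the features so that the large couplings either cancel modulo $2\pi$ or reduce to one known gate. The constant columns then act as a nearly classical signal generator, which sends the record qubits a different pulse in each layer. Two constants are used throughout:

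$$c=\sqrt{3\pi},\qquad u=\pi-c\in(1/15,\,1/8).$$

Several ingredients have precedents. Computation under a fixed evolution goes back to Feynman [10], and computation with global pulses to Lloyd [11]. Addressing spins through differences in their response is the idea of ensemble control [12]. The gate $G$ below is the Mølmer-Sørensen gate [13]. The removal of unavailable frequencies in Lemma 3 adapts sigma-delta noise shaping [14].

#### 1) From a circuit to a pulse sequence

Add idle qubits so that $4$ divides $n$. Put $L=nq$, and give qubit $j$ the *address* $\ell_j=(j-1)q+z_j\in\{0,\dots,L-1\}$. Define

$$P=Z^{\otimes n},\quad G=e^{-i\pi P/4},\quad W=GH^{\otimes n},\quad R(\alpha,\beta)=e^{-i\sum_j(\alpha+\beta\ell_j)Z_j}.$$

Up to phase, $R(\alpha,\beta)$ depends only on $\alpha$ and $\beta$ modulo $\pi$.

**Lemma 2.** For $0<\delta<1$, one can compute in polynomial time integers $d,K\le\mathrm{poly}(n,q,g,1/\delta)$ and angles $\vartheta_1=0,\vartheta_2,\dots,\vartheta_d$ with the following property. For every $z$, applying

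$$R(-c/2+K\vartheta_t,\ \vartheta_t)\,W\qquad\text{for }t=1,\dots,d \tag{3}$$

implements $U(z)$ up to phase, with error at most $\delta$ in operator norm.

*Proof.* Call $R(\alpha,\beta)W$ a *letter*. We first build $U(z)$ from a word of arbitrary letters whose parameters do not depend on $z$.

*Global gates.* Since $n$ is even, $P$ commutes with $X^{\otimes n}$. As $W^2=e^{-i\pi P/4}e^{-i\pi X^{\otimes n}/4}$, we get $W^8=I$. The following are therefore words of constant length, up to phase:

- $W^{-1}$ and every $R(\alpha,\beta)$;
- $e^{-i\alpha\sum_jX_j}=W^{-1}R(\alpha,0)W$;
- $H^{\otimes n}$, because $H\doteq e^{-i\pi Z/4}e^{-i\pi X/4}e^{-i\pi Z/4}$;
- $G=WH^{\otimes n}$ and its inverse.

*Addressed rotations.* Fix an address $\ell$, an angle $|\theta|\le\pi$ and a positive integer $n_T$. For $k=0,\dots,L-1$, conjugate $\exp(-i\frac{\theta}{Ln_T}\sum_jX_j)$ by $R(-\pi k\ell/L,\pi k/L)$. On qubit $j$, the generator $X$ becomes

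$$X_{j,k}=\cos\frac{2\pi k(\ell_j-\ell)}{L}\,X+\sin\frac{2\pi k(\ell_j-\ell)}{L}\,Y .$$

The sum $\sum_kX_{j,k}$ equals $LX$ if $\ell_j=\ell$, and vanishes otherwise. Apply these $L$ gates in sequence and repeat $n_T$ times. For Hermitian $A_k$, the Trotter bound is

$$\Big\|\prod_ke^{-iA_k}-e^{-i\sum_kA_k}\Big\|\le\tfrac12\sum_{k<k'}\|[A_k,A_{k'}]\|.$$

So the resulting word is within $n\theta^2/(2n_T)$ of the gate that applies $e^{-i\theta X}$ to the qubit with address $\ell$, if there is one. Conjugation by $H^{\otimes n}$ gives the corresponding $Z$ rotation.

The address $(j-1)q+v$ selects qubit $j$ exactly when $z_j=v$. By Euler decomposition, each tabulated one-qubit gate is thus a product of $3q$ addressed rotations, up to phase.

*CZ gates.* If a Pauli string anticommutes with $P$, conjugation by $G$ multiplies it by $P$, up to phase. For $i\ne j$, ignoring signs,

$$X_1\xrightarrow{G}Y_1\prod_{k>1}Z_k\to Z_i\prod_{k\ne i}X_k\xrightarrow{G}\prod_{k\ne i}Y_k\to X_j\prod_{k\ne i,j}Z_k\xrightarrow{G}Z_iY_j\to Z_iZ_j .$$

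The unmarked arrows are layers of one-qubit Clifford gates. The second use of $G$ relies on $n-1$ being odd. Conjugating $e^{\pm i\pi X_1/4}$ by this chain gives $e^{-i\pi Z_iZ_j/4}$, which is CZ up to one-qubit gates.

In total, $U(z)$ needs $O(gnq)$ addressed rotations. Taking $n_T=O(gn^2q/\delta)$ gives a word of polynomial length with error at most $\delta/2$.

*One angle per letter.* Begin the word with the letter $R(-c/2,0)W$ followed by a word for its inverse. This allows $\vartheta_1=0$. Let $d$ be the total length and $K=\lceil2\pi dnL/\delta\rceil$. For each later letter $R(\alpha,\beta)W$, choose $\vartheta_t$ with

$$K\vartheta_t\equiv\alpha+c/2\pmod\pi,\qquad|\vartheta_t-\beta|\le\pi/K .$$

Replacing that letter by (3) costs at most $nL\pi/K\le\delta/(2d)$. ∎

#### 2) From a pulse sequence to constant features

Consider one qubit that starts in $|0\rangle$. At step $t$ it receives $H$, followed by $e^{-iuZ}$ if $t$ is odd and by $e^{-i\varphi Z}$ if $t$ is even. Let $m_\varphi(t)$ be its expectation of $Z$ after step $t$. Put $e_t=1$ for even $t$ and $e_t=0$ for odd $t$.

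**Lemma 3.** Given $\vartheta_1=0,\vartheta_2,\dots,\vartheta_d$ and $0<\delta'<1$, one can compute in polynomial time angles $\varphi_\nu\in[-\pi,\pi]$ and real weights $w_\nu$, $\nu=1,\dots,J$, such that for $1\le t\le d$,

$$\sum_\nu w_\nu\,(m_{\varphi_\nu}(t)-e_t)\ \text{ is within }\delta'\text{ of }\vartheta_t\text{ modulo }\pi .$$

Both $J$ and $\sum_\nu|w_\nu|$ are at most $\mathrm{poly}(d,1/\delta')$.

*Proof.* Two steps apply $e^{-i\varphi Z}e^{-iuX}$. This rotates the Bloch sphere by $2\tau$ about a unit vector $\mathbf v$, where

$$\cos\tau=\cos\varphi\cos u,\qquad\mathbf v\sin\tau=(\cos\varphi\sin u,\ \sin\varphi\sin u,\ \sin\varphi\cos u).$$

After $2s$ steps, the $z$ and $x$ components of the Bloch vector are

$$1-(1-v_z^2)(1-\cos2s\tau),\qquad v_xv_z(1-\cos2s\tau)+v_y\sin2s\tau .$$

These equal $m_\varphi(2s)$ and $m_\varphi(2s+1)$, respectively. With $\bar t=t\bmod2$, they simplify to

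$$m_\varphi(t)-e_t=\frac{\cos t\tau-\cos\bar t\tau}{\sin^2\tau}\times\begin{cases}\sin^2u,&t\text{ even},\\-\sin\varphi\sin u,&t\text{ odd}.\end{cases} \tag{4}$$

Frequencies $\tau$ near $0$ or $\pi$ are unavailable. We avoid them by using the freedom to change each $\vartheta_t$ by a multiple of $\pi$.

Set $\vartheta_0=0$ and $\vartheta_{-t}=\vartheta_t$. Let $r=\lceil\log_2(2\pi(d+1)/\delta')\rceil$ and $T=d+2r$, and define

$$(\Delta y)(t)=2y(t)-y(t-2)-y(t+2).$$

For a symmetric sequence $f$, the equation $\Delta y=f$ has the symmetric solution given by $y(0)=y(1)=0$, $y(2)=-f(0)/2$ and

$$y(t+2)=2y(t)-y(|t-2|)-f(t)\qquad(t\ge1).$$

Solving $r$ times gives a symmetric $y$ on $|t|\le T$ with $\Delta^ry(t)=\vartheta_t$ for $|t|\le d$. Now reduce $y$ modulo $\pi$ so that $|y|\le\pi/2$. Since $\Delta$ has integer coefficients, the equation still holds modulo $\pi$.

The discrete cosine expansion of the reduced sequence is $y(t)=\sum_{k=0}^T\hat y_k\cos t\tau_k$, with $\tau_k=\pi k/T$ and $|\hat y_k|\le\pi$. The operator $\Delta$ multiplies $\cos t\tau$ by $4\sin^2\tau$. Since $\vartheta_0=\vartheta_1=0$,

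$$\vartheta_t\equiv\sum_{k=0}^Tb_k(\cos t\tau_k-\cos\bar t\tau_k)\pmod\pi,\qquad b_k=(2\sin\tau_k)^{2r}\hat y_k. \tag{5}$$

Discard the terms with $\sin\tau_k<1/4$. Because $T+1\le(d+1)2^r$, the error is at most $2\pi(T+1)4^{-r}\le\delta'$.

For each remaining $k$, the angle $\varphi=\arccos(\cos\tau_k/\cos u)$ is real, and

$$\sin^2\varphi=\frac{\sin^2\tau_k-\sin^2u}{\cos^2u}\ge\frac3{64}.$$

Give the two angles $\pm\varphi$ the weights

$$w^\pm=\frac{b_k\sin^2\tau_k}{2}\Big(\frac1{\sin^2u}\mp\frac1{\sin\varphi\sin u}\Big).$$

By (4), this pair reproduces the $k$th term of (5) at both even and odd times. Finally, $J\le2(T+1)$ and $|w^\pm|=O(4^r)=O((d/\delta')^2)$. ∎

#### 3) Proof of Theorem 2

Apply Lemma 2 with $\delta=\epsilon/12$. Put $\Gamma=n(K+L)$ and apply Lemma 3 with $\delta'=\delta/(2d\Gamma)$. Three further parameters, $\eta$, $\lambda$ and $N$, will be fixed in that order.

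*The features.* Let $\sigma_\nu=\pm1$ be the sign of $w_\nu$. Let $M_\nu\ge0$ be an even integer within $1$ of $|w_\nu|/(c\eta)$, and put $M=\sum_\nu M_\nu$. Table 1 lists the features. They have the affine form (2).

**Table 1.** Features used in Theorem 2.

| Group | Number of qubits | Value of $a=\pi-x$ |
|---|---|---|
| Record | $n$ | $c/2+\eta(K+\ell_j)$ |
| Clock of type $\nu$ | $M_\nu$ | $\sigma_\nu\big(c+(\varphi_\nu-u)/\lambda\big)$ |
| Reservoir | $N$ | $\lambda/N$ |

We require

$$c\lambda\in2\pi\mathbb Z,\qquad\operatorname{dist}\Big(\eta\lambda+\sum_\nu w_\nu,\ \pi\mathbb Z\Big)\le2\eta. \tag{6}$$

Consecutive multiples of $2\pi/c$ change $\eta\lambda$ by less than $4\eta$. For small $\eta$, every interval of length $2\pi/\eta$ therefore contains such a $\lambda$.

Split $S=A+B+B'+F+F'$, where

$$A=\frac\lambda N\sum_{\rm reservoir}Z,\qquad B=c\sum_{\rm clock}\sigma_\nu Z,\qquad B'=\sum_{\rm clock}\frac{\sigma_\nu(\varphi_\nu-u)}\lambda Z,$$

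$$F=\frac c2\sum_{j\le n}Z_j,\qquad F'=\eta\sum_{j\le n}(K+\ell_j)Z_j .$$

These operators are diagonal, so they commute.

*A comparison evolution.* Define the numbers $\Lambda_t=\lambda e_t$ and $h_t=c\sum_\nu\sigma_\nu M_\nu m_{\varphi_\nu}(t)$. Let $\Phi_0=|0^p\rangle$ and $\Phi_t=e^{-iE_t}H^{\otimes p}\Phi_{t-1}$, where

$$E_t=\tfrac12(B+F)^2+(\Lambda_t-1)(B+F)+\Lambda_tB'+(\Lambda_t-1+h_t)F' .$$

Only the first term couples qubits. Since $M$ and $n$ are even, on a basis state we have $B=2c\mu$ and $F=c\mu'$ for integers $\mu,\mu'$. Thus

$$\tfrac12(B+F)^2=\tfrac{3\pi}2(2\mu+\mu')^2 .$$

The resulting phase is $1$ for even $\mu'$ and $i$ for odd $\mu'$. Since $4$ divides $n$, we have $(-1)^{\mu'}=P$. Hence $e^{-i(B+F)^2/2}\doteq G$, acting on the record qubits alone. The three groups therefore evolve separately.

- Each reservoir qubit is in $|+\rangle$ at odd times and in $|0\rangle$ at even times.
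- By (6) and $-c\equiv u\pmod\pi$, a clock qubit receives the $Z$ angle $\sigma_\nu(u+e_t(\varphi_\nu-u))$ modulo $\pi$. This is the evolution defining $m_{\varphi_\nu}$, or its complex conjugate. The clock qubits remain in a product state, and $B$ has mean $h_t$.
- The record qubits undergo (3) with $\vartheta_t$ replaced by $\vartheta'_t=\eta(\Lambda_t-1+h_t)$.

To compare $\vartheta'_t$ with $\vartheta_t$, write

$$\vartheta'_t=e_t\Big(\eta\lambda+\sum_\nu w_\nu\Big)+\sum_\nu w_\nu(m_{\varphi_\nu}(t)-e_t)-\eta+\sum_\nu(c\eta\sigma_\nu M_\nu-w_\nu)m_{\varphi_\nu}(t).$$

By (6) and Lemma 3, this is within $\delta'+(3+cJ)\eta$ of $\vartheta_t$ modulo $\pi$. Require $(3+cJ)\eta\le\delta'$. The multipliers $K+\ell_j$ are integers, so the record evolution changes by at most $2d\Gamma\delta'=\delta$, up to phase.

Together with Lemma 2, this shows that $\Phi_d$ is within $2\delta$ of $U(z)|0^n\rangle\otimes|\Xi\rangle$, up to phase. The state $\Xi$ of the clocks and reservoir does not depend on $z$.

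*The true evolution.* Let

$$Y_t=(S^2/2-S)-E_t-(\Lambda_t^2/2-\Lambda_t).$$

Expanding $S$ gives

$$\begin{aligned}Y_t={}&F'\,(B-h_t+F+F'/2)\\&+B'\,(B+F+F'+B'/2-1)\\&+(A-\Lambda_t)\big((A+\Lambda_t)/2-1+B+B'+F+F'\big).\end{aligned}$$

The relevant operator norms satisfy

$$\|A\|\le\lambda,\quad\|B\|\le cM,\quad\|F\|\le cn/2,\quad\|B'\|\le4M/\lambda,\quad\|F'\|\le\eta\Gamma .$$

Require the last two bounds to be at most $1$. The clock and reservoir qubits are in a product state in $\Phi_t$, so their variances add:

$$\|(B-h_t)\Phi_t\|\le c\sqrt M,\qquad\|(A-\Lambda_t)\Phi_t\|\le\lambda/\sqrt N .$$

It follows that

$$\|Y_t\Phi_t\|\le\eta\Gamma(c\sqrt M+cn+1)+\frac{4M}\lambda(cM+cn+3)+\frac\lambda{\sqrt N}(\lambda+cM+cn+3). \tag{7}$$

We now make each term at most $\delta/(3d)$.

1. Since $M\le J+\sum_\nu|w_\nu|/(c\eta)$, the first term is at most $\sqrt\eta$ times a polynomial independent of $\eta$. An inverse-polynomial $\eta$ meets this condition and the earlier ones. This fixes $M$.
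2. Choose a polynomially large $\lambda\ge\max(60,4M)$ that satisfies (6) and bounds the second term.
3. Choose a polynomially large $N\ge\max(\lambda,d^{1/\gamma})$ that bounds the third term.

Every entry of Table 1 now has $|a|<\pi$, so $x(z)\in(0,2\pi)^p$. Also $d\le p^\gamma$.

By (1), one true layer maps $\Phi_{t-1}$ to $e^{-iY_t}\Phi_t$, up to phase. This vector is within $\|Y_t\Phi_t\|\le\delta/d$ of $\Phi_t$. The true layers are unitary, so these errors add, and $\psi_d(x(z))$ is within $\delta$ of $\Phi_d$ up to phase. It is therefore within $3\delta$ of $U(z)|0^n\rangle\otimes|\Xi\rangle$. The two kernels differ by at most $12\delta=\epsilon$.

*Precision.* Changing every feature by at most $\zeta$ moves the feature state by $O(dp^2\zeta)$, so logarithmically many bits per feature suffice. The recursion in Lemma 3 is carried out exactly, after rounding each $\vartheta_t/\pi$ to a nearby dyadic rational. Every other calculation needs only inverse-polynomial accuracy. ∎

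### B. QSVM Results

**Corollary 1.** Given $x,x'\in[0,2\pi]^p$ and $d$ in unary, deciding whether $k_d(x,x')\ge2/3$ or $k_d(x,x')\le1/3$ is PromiseBQP-complete. This holds even if $x$ and $x'$ differ in one feature and $d\le p^\gamma$, for any fixed $\gamma>0$.

*Proof.* Running the kernel circuit proves membership. For hardness, take a circuit whose acceptance probability $p_{\rm acc}$ is at least $0.99$ or at most $0.01$. Add a fresh qubit, numbered $1$. Apply $H$ to it controlled on rejection, and then apply $Z^{z_1}$. The states for $z_1=0$ and $z_1=1$ have overlap $\langle Z_1\rangle=p_{\rm acc}$, so $\kappa=p_{\rm acc}^2$. Apply Theorem 2 with $\epsilon=1/10$. ∎

Thus neither Theorem 1 nor the algorithms of [5] can be made polynomial in depth, unless every problem in PromiseBQP has an efficient classical algorithm.

To pass from kernels to decisions, we use the standard soft-margin SVM. Its dual variables satisfy $0\le\alpha_i\le C$ and $\sum_i\alpha_iy_i=0$. Its score is $f(z)=\sum_i\alpha_iy_i\hat k(z^{(i)},z)+b$, where $z^{(i)}$ are the training records and $\hat k$ is the symmetric estimated kernel.

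**Lemma 4.** Suppose the records are divided into $m$ segments, each segment occurs in the training set, and the training labels are constant on each segment. Suppose every kernel value used is within $1/(5m)$ of $1$ for records in the same segment, and within $1/(5m)$ of $0$ otherwise. If $C\ge2m$, the trained SVM gives every record the label of its segment.

*Proof.* Let segment $j$ have label $y_j$ and total dual weight $A_j$, and put $A=\sum_jA_j$. For a record $z$ in segment $j$,

$$|y_jf(z)-(A_j+y_jb)|\le A/(5m). \tag{8}$$

The dual constraints are linear, so the Karush-Kuhn-Tucker conditions hold at an optimum even if $\hat k$ is indefinite. They say that a training record has margin at most $1$ if $\alpha_i>0$, and at least $1$ if $\alpha_i<C$.

If $A_j>0$, then (8) gives $A_j+y_jb\le1+A/(5m)$. Multiply by $A_j$, sum over $j$ and use $\sum_jy_jA_j=0$:

$$A^2/m\le\sum_jA_j^2\le A+A^2/(5m).$$

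So $A\le5m/4<C$. Every training record therefore has margin at least $1$, and the right side of (8) is at most $1/4$. Comparing any record with a training record in its segment gives $y_jf(z)\ge1/2$. ∎

The Quantum Feature Importance Selection algorithm of [1] repeatedly adds the candidate column that gives the highest QSVM test accuracy.

**Corollary 2.** At polynomial depth, one such step is PromiseBQP-hard. This holds with two candidates, two training records and two test records, where one candidate gives accuracy 100% and the other 0%. On the instances constructed below, the quantum algorithm chooses correctly with probability $0.99$ using a constant number of shots.

*Proof.* Let $b\in\{0,1\}$ be the answer to a PromiseBQP instance. Use one attribute $z_1=(i,y,t)\in\{0,1\}^3$. Here $i$ names the candidate, $y$ is the label, and $t$ is $0$ for training and $1$ for testing.

The reference circuit copies these bits to work qubits and computes $b$ with amplified success probability. It writes $y\oplus(t\wedge(i\oplus b))$ on an output qubit and uncomputes everything else. Its kernel is within $1/50$ of the indicator that two output bits agree.

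Apply Theorem 2 with $\epsilon=1/50$. Treat the constant columns as already selected, and let candidate $i$ supply the remaining column for the four records $(y,t)$. A constant number of shots estimates all kernel values within $1/20$ with probability $0.99$.

By Lemma 4 with $m=2$ and $C\ge4$, the QSVM predicts the output bit, for both the exact and the estimated kernel. Candidate $i=b$ labels both test records correctly, and the other labels both incorrectly. ∎

## V. Mixed Quantum-Classical Method for Fraud Detection

### A. Approach

The ensemble of [1] trains a QSVM and a classical model. It then fits a metaclassifier to the training records on which they disagree. We adopt one convention: if the classical model wins none of these disagreements, the metaclassifier always follows the QSVM.

Following Liu, Arunachalam and Temme [6], we obtain classical hardness from discrete logarithms. Let $Q$ be an odd prime and $\omega$ a generator of $\mathbb Z_Q^*$. Records are uniform elements $z\in\mathbb Z_Q^*$, written in binary, with $\log_\omega z\in\{1,\dots,Q-1\}$. For an even $m\le Q-1$, the segment of $z$ is

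$$\lceil m\log_\omega z/(Q-1)\rceil .$$

An unknown nonempty set of segments is fraudulent.

We use two published results. Shor's algorithm computes $\log_\omega z$ with bounded error in quantum time polynomial in $\log Q$ [15]. Blum and Micali [16, Theorem 3] show that an efficient classical algorithm deciding whether $\log_\omega z\le(Q-1)/2$ on a fraction $1/2+1/\mathrm{poly}(\log Q)$ of inputs yields an efficient randomized algorithm for discrete logarithms.

### B. Results and Comparisons

**Theorem 3.** A depth $d$ and an encoding (2), independent of the fraudulent set, can be computed classically in time $\mathrm{poly}(m,\log Q)$ so that the following hold.

1. For any fraudulent set, any classical partner model and any $0<\rho<1$, train the mixed method on at least $2m\ln(2m/\rho)$ records with $C\ge2m$. Use $O(m^2\log(N_e/\rho))$ shots for each of the $N_e$ kernel entries needed in training and testing. With probability at least $1-\rho$, every test record is labeled correctly. No fraud is missed and no false alarm is raised.
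2. Suppose discrete logarithms are classically hard and the first $m/2$ segments are fraudulent. Then no classical learner running in time $\mathrm{poly}(\log Q)$ has expected accuracy at least $1/2+1/\mathrm{poly}(\log Q)$.

*Proof.* The reference circuit loads $z$, runs Shor's algorithm with amplification, copies the segment number, and uncomputes the rest. We amplify until its output is within $1/(100m)$ of the basis state holding only the segment number. Its kernel is then within $1/(25m)$ of the same-segment indicator. Apply Theorem 2 with $\epsilon=1/(25m)$.

Each segment has probability at least $1/(2m)$, so all segments occur in training except with probability $\rho/2$. By Hoeffding's inequality, all shot errors are at most $1/(10m)$ except with probability $\rho/2$. The total kernel error is then below $1/(5m)$.

By Lemma 4, the QSVM is correct on every training and test record. The classical model wins no training disagreement, so the ensemble follows the QSVM. This proves the first claim.

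For the second claim, labeled records can be generated classically by drawing a uniform exponent and raising $\omega$ to it. A learner with the stated accuracy would therefore give a classical predictor of the Blum-Micali bit, and hence an efficient algorithm for discrete logarithms. ∎

**Table 2.** Comparison with earlier results.

| Question | Earlier result | This work |
|---|---|---|
| Expressive power | PromiseBQP-complete for a purpose-built map [7] | The standard ZZ map reproduces every efficient quantum fidelity kernel |
| ZZ kernel at growing depth | Classical expansion exponential in depth [5] | PromiseBQP-complete for $d\le p^\gamma$ |
| Quantum feature selection | Empirical gain [1] | One step is PromiseBQP-hard |
| Learning advantage | Empirical for the ZZ ensemble [1]; proved for a purpose-built map [6] | Proved for the ZZ ensemble, under the assumption of [6] |
| Depth two, continuous features, randomized | $O(p^3/\epsilon^3)$ [5] | $\tilde O(p^2/\epsilon^2)$ |
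| Depth two, continuous features, deterministic | $O(p^{13}/\epsilon^4)$ [5] | $\tilde O(p^7)$ |

## VI. Summary

The power of the fully entangled ZZ map depends on its depth. At depth two, its kernel can be estimated classically in time nearly quadratic in the number of features. At depth $p^{o(1)}$, the classical cost for constant error is at most $2^{p^{o(1)}}$. At depth up to $p^\gamma$, for any fixed $\gamma>0$, the same layer reproduces every efficient quantum fidelity kernel. In that regime, both the feature selection step and the mixed method of [1] have provable advantages under standard complexity assumptions.

These results do not establish higher accuracy on the card data of [1], or on any real payment data. The separating task is synthetic. The construction uses a large polynomial number of finely tuned constant features and assumes noiseless gates. It also uses angles across $(0,2\pi)$, and we have not proved universality when the angles themselves are confined to $[-1,1]$. Reducing this overhead, and determining whether real fraud patterns benefit from deeper maps, remain open.
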